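\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\baire}{\nat^{\nat}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\AT}{\mathbb{AT}}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Prune}{\mathrm{Prune}}
\newcommand{\Label}{\mathrm{Label}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\leqsW}{\leq_{\mathrm{sW}}}
\newcommand{\leqtW}{\leq^{\mathrm{t}}_{\mathrm{W}}}
\newcommand{\bPi}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\bSigma}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\restr}{{\upharpoonright}}

\begin{document}

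\title{Witness trees and games for the Baire hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nobrega and Pauly characterized every lower cone in the Weihrauch degrees by a parametrized Wadge game, and every level of the Baire hierarchy by a game defined from an iterated pruning derivative on trees. We give a short, self-contained proof of these results. For the Baire hierarchy, we show that the tree of locally consistent guesses at the witnesses for a Borel code is already a winning play. One induction treats the even, odd and limit levels together. Weihrauch completeness and transparency, from which the original proof derives the characterization, then follow from the same construction.
\end{abstract}

\maketitle

\section{Introduction}

In the game for functions that goes back to Wadge \cite{Wadge}, player I spells out a sequence $x\in\baire$, and player II, who may pass, has to spell out $f(x)$. She has a winning strategy exactly when $f$ is continuous. More liberal rules lead to larger classes. Letting her erase moves gives Baire class $1$ \cite{Duparc}. Semmes \cite{Semmes} let her grow a labeled tree, whose unique infinite branch has to carry $f(x)$, and obtained the Borel functions. He also obtained Baire class $2$ by restricting the shape of the tree.

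Andretta \cite{Andretta} asked for which classes such games exist. After general constructions by Motto Ros \cite{MottoRos}, Nobrega and Pauly \cite{NP} answered in terms of Weihrauch reducibility: each lower cone is characterized by a Wadge game with a \emph{transparent cylinder} as parameter. Most of their work goes into finding concrete parameters for the Baire hierarchy. Let $\PD$ remove from a tree the nodes that do not have arbitrarily long extensions. For $\alpha=2\beta$ they require the $\beta$th derivative of II's tree to be linear, and for $\alpha=2\beta+1$ to be finitely branching, in both cases up to bisimilarity. The map $\Prune^\alpha$ extracts the infinite label of such a tree. They prove that it is a transparent cylinder, that it is Weihrauch-complete for Baire class $\alpha$, and hence that its game characterizes this class. Tree games for all Baire classes are also studied in Nobrega's thesis \cite{Nobrega}, which reports independent unpublished work by Louveau and Semmes.

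The proof in \cite[Section 4]{NP} develops finite and countable products and mixes of trees, and uses them to translate between trees and Borel truth values. It then shows that the iterated derivative is transparent on arbitrary abstract trees, by a grafting construction in infinitely many stages. The odd levels need a second transparency theorem.

We bypass these steps by writing down II's tree. Its nodes are finite sequences which guess, for each set in a Borel code for $f$, either that $x$ belongs to the set or which witness shows that it does not. We only ask the guesses to be consistent with each other, and correct about clopen sets. A false claim that $x$ is in some set forces, after a bounded number of steps, a false claim two Borel levels lower. So $\beta$ derivatives remove all false claims of level at most $2\beta$. This is Lemma~\ref{lem:key}, and the characterization follows quickly from it.

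The ingredients have a long history. Making a sequence of witnesses the only branch of a tree is the classical way to show that Borel sets are injective images of closed sets, and that hyperarithmetical sets are computable from $\Pi^0_1$ function singletons; cf.\ \cite{Kechris,Sacks}. Strategies that guess witnesses along the branches of a tree occur in \cite{Semmes,Nobrega}. The correspondence between rank $\omega\cdot\beta$ and Borel level $2\beta$ is familiar from the work of Stern \cite{Stern}. For a recent treatment, again by sums and products of trees, see K\"oksal, Lichman and Solecki \cite{KLS}. Our contribution is the proof: with disjoint unions in the code, the plain tree of witnesses has the required derivatives, and nothing has to be added to it.

Section~\ref{sec:W} fixes terminology. Section~\ref{sec:games} gives the short proof of the theorem on lower cones. Section~\ref{sec:Baire} treats the Baire hierarchy and does not depend on that theorem. No result of \cite{NP} is assumed. We work in ZFC, and use basic facts about Borel classes and their effective versions as found in \cite{Kechris,Sacks}.

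\section{Represented spaces and transparent cylinders}\label{sec:W}

A \emph{represented space} $\X$ is a set with a partial surjection $\delta_\X$ from $\baire$ onto it. If $\delta_\X(p)=x$, then $p$ is a \emph{name} of $x$. Points of $\baire$ are their own names. A \emph{realizer} of $f:{\subseteq}\X\mto\Y$ sends each name of each $x\in\dom f$ to a name of a member of $f(x)$. We call $f$ computable or continuous if some realizer is.

A composition $gf$ is defined at $x$ if $x\in\dom f$ and $f(x)\subseteq\dom g$. We write $f\preceq g$ if $\dom g\subseteq\dom f$ and $f(x)\subseteq g(x)$ for all $x\in\dom g$. Composition preserves $\preceq$.

We write $f\leqW g$ if there are computable partial functions $K$ and $H$ with the following property. Whenever $p$ names some $x\in\dom f$, the sequence $K(p)$ names some $z\in\dom g$, and $H(p,q)$ names a member of $f(x)$ for each name $q$ of a member of $g(z)$. If $H$ does not use $p$, the reduction is \emph{strong}, written $f\leqsW g$. Allowing continuous $K$ and $H$ gives $f\leqtW g$.

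\begin{defi}[cf.\ \cite{BG,BGM,deBrecht,NP}]
A map $\Xi:{\subseteq}\X\mto\Y$ is a \emph{cylinder} if $\id_{\baire}\times\Xi\leqsW\Xi$. It is \emph{transparent} if for each continuous (computable) $g:{\subseteq}\Y\mto\Y$ there is a continuous (computable) $g':{\subseteq}\X\mto\X$ with $\Xi g'\preceq g\Xi$.
\end{defi}

A reduction to $\Xi$ is a strong reduction to $\id_{\baire}\times\Xi$, so reductions to a cylinder can always be made strong. We will recognize transparent cylinders by the next criterion, which is implicit in \cite[Section 3.1]{NP}.

\begin{lem}\label{lem:criterion}
Let $\Xi:{\subseteq}\X\mto\baire$. Suppose that for each $F:{\subseteq}\baire\mto\baire$ with $F\leqtW\Xi$ $(F\leqW\Xi)$ there is a continuous (computable) $K$ with $\Xi\delta_\X K\preceq F$. Then $\Xi$ is a transparent cylinder.
\end{lem}

\begin{proof}
Given $g$, apply the hypothesis to $F=g\Xi\delta_\X$ and put $g'=\delta_\X K\delta_\X^{-1}$. To see that $\Xi$ is a cylinder, apply it to $F(\langle q,p\rangle)=\{\langle q,y\rangle : y\in\Xi\delta_\X(p)\}$.
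\end{proof}

\section{Games for lower cones}\label{sec:games}

A \emph{probe} for $\Y$ is a computable $\pi:{\subseteq}\Y\to\baire$ such that for each continuous (computable) $h:{\subseteq}\Y\mto\baire$ there is a continuous (computable) $e:{\subseteq}\Y\mto\Y$ with $\pi e\preceq h$. The identity is a probe for $\baire$.

\begin{defi}[\cite{NP}]
Let $\Xi:{\subseteq}\X\mto\Y$ and let $\pi$ be a probe for $\Y$. In each round of the \emph{$(\Xi,\pi)$-Wadge game} for $f:{\subseteq}\Z\mto\W$, player I plays a number, and II answers with a number or a pass. Let $p$ and $q$ be the sequences of numbers they play. Player II wins if $p\notin\dom(f\delta_\Z)$, or if $q$ is infinite and $\delta_\W\pi\Xi\delta_\X(q)$ is defined and contained in $f\delta_\Z(p)$.
\end{defi}

By Wadge's observation, II has a (computable) winning strategy iff there is a continuous (computable) $K:{\subseteq}\baire\to\baire$ with
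\begin{equation}\label{eq:win}
\delta_\W\pi\Xi\delta_\X K\preceq f\delta_\Z .
\end{equation}

Part (1) of the next theorem is \cite[Theorem 3.3]{NP}. It only unwinds the definitions, and we follow the original argument. For part (2) we adapt a construction of Brattka and Pauly \cite{BP}, using a universal function in place of their space of multi-valued maps.

\begin{thm}[Nobrega \& Pauly]\label{thm:cones}\leavevmode
\begin{enumerate}
\item If $\Xi$ is a transparent cylinder and $\pi$ a probe, then II has a (computable) winning strategy in the $(\Xi,\pi)$-Wadge game for $f$ iff $f\leqtW\Xi$ $(f\leqW\Xi)$.
\item Every $g$ is Weihrauch-equivalent to a transparent cylinder $\Xi$ with codomain $\baire$. Hence the $(\Xi,\id)$-Wadge game characterizes the lower cone of $g$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If \eqref{eq:win} holds, then $K$ and a realizer of $\pi$ reduce $f$ to $\Xi$. Conversely, take a strong reduction $K,H$ and put $h=H\delta_\Y^{-1}$. Choose $e$ with $\pi e\preceq h$, then $e'$ with $\Xi e'\preceq e\Xi$, and then a realizer $E$ of $e'$, all continuous (computable). Then $EK$ satisfies \eqref{eq:win}, since
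\[
\delta_\W\pi\Xi\delta_\X EK\preceq\delta_\W\pi e\,\Xi\delta_\X K\preceq\delta_\W h\,\Xi\delta_\X K\preceq f\delta_\Z .
\]

(2) Fix a computable partial $U$ such that for each continuous (computable) partial $H$ there is a continuous (computable) $u$ with $U(u(p),q)=H(p,q)$ on $\dom H$; see \cite[Section 2.3]{Weihrauch}. For $r\in\baire$ and a name $p$ of some $z\in\dom g$, let
\[
\Xi(r,p)=\{U(r,q) : q\text{ names a member of }g(z)\},
\]
provided all these values exist. Clearly $\Xi\leqW g$, and taking $r$ with $U(r,\cdot)=\id$ shows $g\leqW\Xi$. If $F:{\subseteq}\baire\mto\baire$ reduces to $\Xi$, then it reduces to $g$, say by $K$ and $H$. So $\Xi(u(p),K(p))\subseteq F(p)$ for $p\in\dom F$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Games for the Baire classes}\label{sec:Baire}

Let $\bPi{0}$ be the class of clopen sets. A \emph{code} of rank $0$ is a decision procedure for a clopen set, possibly with an oracle. A code of positive rank is a sequence of codes of smaller rank, and describes the complement of the union of the sets they describe. The $\bPi{\xi}$ sets are those with a code of rank at most $\xi$.

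As in \cite{NP}, a function $F:{\subseteq}\baire\to\baire$ is of \emph{Baire class $\alpha$} if it is $\bSigma{\alpha+1}$-measurable on its domain. That is, there are $\bPi{\alpha}$ sets $B_{n,m,k}$ such that, for $x\in\dom F$,
\begin{equation}\label{eq:Baire}
F(x)(n)=m\iff\exists k\ (x\in B_{n,m,k}).
\end{equation}
For computable $\alpha$, the \emph{effective} Baire class $\alpha$ is obtained by asking for uniformly computable codes. A map between represented spaces belongs to one of these classes if some realizer does.

We use ordinal multiplication, so $2(\lambda+n)=\lambda+2n$ when $\lambda$ is zero or a limit. Each ordinal is either $2\beta$ or $2\beta+1$ for a unique $\beta$.

\subsection{Trees and the pruning derivative}

A \emph{tree} is a subset of $\nat^{<\nat}$ closed under initial segments. Other countable alphabets are coded into $\nat$. A tree is \emph{linear} if no node has two children. We use K\H{o}nig's lemma mostly in this form:
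\begin{itemize}
\item[(K)] If $w$ is the only infinite branch of a finitely branching tree, then for each $k$ all but finitely many nodes extend $w\restr k$.
\end{itemize}

A \emph{labeled tree} $\Upsilon$ carries a number at each node other than the root. A name of $\Upsilon$ tells which sequences are nodes and what their labels are. Each node has a finite sequence of labels leading up to it, and these sequences form a tree $L(\Upsilon)$. The label sequences of infinite branches are the \emph{infinite labels} of $\Upsilon$.

Two nonempty labeled trees are \emph{bisimilar} if some relation between them links the roots, links only nodes of equal length and label, and has the property that whenever two nodes are linked, each child of either is linked to a child of the other. Bisimilar trees have the same $L$ and the same infinite labels. The space $\AT$ of \emph{abstract trees} consists of the bisimilarity classes, named by the names of their members.

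The \emph{pruning derivative} and its iterates are given by
\[
\PD(T)=\{\sigma\in T:\sigma\text{ has arbitrarily long extensions in }T\},
\]
$\PD^0(T)=T$, $\PD^{\gamma+1}(T)=\PD(\PD^\gamma(T))$, and intersections at limits. Infinite branches are never removed. By induction, nodes linked by a bisimulation are removed at the same stage, so the iterates act on $\AT$.

\begin{defi}
Let $\alpha<\omega_1$ be $2\beta$ or $2\beta+1$. Say that a tree has \emph{shape $\alpha$} if it is linear, for $\alpha$ even, or finitely branching, for $\alpha$ odd.
\begin{enumerate}
\item We put $\Prune^\alpha(\Upsilon)=y$ if $\PD^\beta(\Upsilon)$ is bisimilar to a tree of shape $\alpha$ whose only infinite label is $y$. This defines $\Prune^\alpha:{\subseteq}\AT\to\baire$.
\item A tree $T$ is \emph{$\alpha$-strict} if it has exactly one infinite branch and $\PD^\beta(T)$ itself has shape $\alpha$.
\end{enumerate}
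\end{defi}

On an $\alpha$-strict labeled tree, $\Prune^\alpha$ returns the label of the infinite branch.

In \cite{NP} the value of $\Prune^\alpha$ is the abstract linear tree labeled $y$, and a probe $\Label$ reads off $y$. Since $\Label$ is a computable isomorphism between the infinite linear abstract trees and $\baire$, we identify the two. Their $(\Prune^\alpha,\Label)$-Wadge game is thus our $(\Prune^\alpha,\id)$-Wadge game. It makes no difference if II enumerates her tree, as in Semmes's game: tagging each node with the round in which it appears yields a name of an isomorphic tree.

\begin{lem}\label{lem:upper}
$\Prune^\alpha$ is of Baire class $\alpha$, effectively so if $\alpha$ is computable.
\end{lem}

\begin{proof}
The condition $\sigma\in\PD^\gamma(\Upsilon)$ is $\bPi{2\gamma}$ in the name of $\Upsilon$. Indeed, it is clopen for $\gamma=0$, a successor step adds the quantifiers $\forall\exists$, and a limit step is a countable intersection. For computable $\gamma$ this recursion yields computable codes.

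Let $y=\Prune^\alpha(\Upsilon)$ and $D=\PD^\beta(\Upsilon)$. If $\alpha=2\beta$, then $y(n)=m$ iff some node of $D$ of length $n+1$ has label $m$. This is $\bSigma{2\beta+1}$.

If $\alpha=2\beta+1$, then $L(D)$ is finitely branching, and by K\H{o}nig's lemma $y$ is its only infinite branch. By (K), $y(n)=m$ iff there is $N>n$ such that $\sigma\restr(n+1)$ has label $m$ for every $\sigma\in D$ of length $N$. This is $\bSigma{2\beta+2}$.
\end{proof}

\subsection{The witness tree}

We begin with a classical fact, which makes witnesses unique; cf.\ \cite[Section 22]{Kechris}.

\begin{lem}\label{lem:disjoint}
From a code of rank $\xi>0$ for a set $A$ one can compute codes of rank less than $\xi$ for a sequence of pairwise disjoint sets with union $\baire\smallsetminus A$.
\end{lem}

\begin{proof}
The code gives $\baire\smallsetminus A=\bigcup_n B_n$, with $B_n$ coded in rank $\eta_n<\xi$. Write $\baire\smallsetminus B_n$ as a disjoint union of sets $C_{n,k}$, $k\in\nat$, coded in rank at most $\eta_n$. This is trivial if $\eta_n=0$, as empty sets are allowed, and is possible by induction otherwise. Then $\baire\smallsetminus A$ is the disjoint union of the sets
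\[
C_{0,k_0}\cap\dots\cap C_{n-1,k_{n-1}}\cap B_n\qquad(n,k_0,\dots,k_{n-1}\in\nat).
\]
Merging the codes of the factors gives such a set a code of rank at most $\max_{m\leq n}\eta_m$. The construction is computable by effective transfinite recursion.
\end{proof}

\begin{defi}
An \emph{$\alpha$-scheme} assigns to each $i\in\nat$ a set $A_i\subseteq\baire$ and a \emph{level} $\ell(i)\leq\alpha$. If $\ell(i)=0$, then $A_i$ is clopen. If $\ell(i)>0$, the scheme also specifies indices $i[0],i[1],\dots$ of smaller level such that $\baire\smallsetminus A_i$ is the disjoint union of the sets $A_{i[n]}$.
\end{defi}

Any sequence of $\bPi{\alpha}$ sets can be included in an $\alpha$-scheme: apply Lemma~\ref{lem:disjoint} to its members, then to the resulting sets, and so on, and take ranks as levels. From the original codes we can compute the indices of the given sets and the map $(i,n)\mapsto i[n]$. We can also decide whether $\ell(i)=0$ and, if so, whether $x\in A_i$. The constructions below use no other information about the scheme.

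Fix an $\alpha$-scheme and $x\in\baire$. The \emph{witness sequence} $w_x\in(\nat\cup\{\infty\})^\nat$ is defined by
\[
w_x(i)=\begin{cases}
\infty&\text{if }x\in A_i,\\
0&\text{if }x\notin A_i\text{ and }\ell(i)=0,\\
n&\text{if }\ell(i)>0\text{ and }x\in A_{i[n]}.
\end{cases}
\]
We regard a finite sequence $\sigma$ over $\nat\cup\{\infty\}$ as a guess at an initial segment of $w_x$. It \emph{affirms} $j$ if $\sigma(j)=\infty$, or if $j=i[n]$ for some $i$ and $n$ with $\sigma(i)=n$. Thus $\sigma$ affirms only finitely many indices, and its extensions affirm them too.

\begin{defi}
The \emph{witness tree} $T_x$ consists of all $\sigma$ such that
\begin{itemize}
\item[(a)] $\sigma(i)=n\iff\sigma(i[n])=\infty$, whenever $\ell(i)>0$ and $i,n,i[n]<|\sigma|$;
\item[(b)] $\sigma(j)=w_x(j)$ for each $j<|\sigma|$ of level $0$, and $x\in A_j$ for each $j$ of level $0$ that $\sigma$ affirms.
\end{itemize}
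\end{defi}

This is a tree, $w_x$ is a branch of it, and membership in it is decidable from $x$ and the scheme.

\begin{lem}\label{lem:key}
If $\sigma\in\PD^\beta(T_x)$ affirms $j$ and $\ell(j)\leq2\beta$, then $x\in A_j$.
\end{lem}

\begin{proof}
We use induction on $\beta$. By (b) we may assume $\ell(j)>0$. Suppose $x\notin A_j$, and take $k=j[n]$ with $x\in A_k$. As $\ell(k)<2\beta$, there is $\gamma<\beta$ with $\ell(k)\leq2\gamma+1$.

Since $\sigma\in\PD^{\gamma+1}(T_x)$, it has arbitrarily long extensions $\tau\in\PD^\gamma(T_x)$. If $\tau$ is long enough, then (a) gives first $\tau(j)=\infty$, because $\tau$ affirms $j$, and then $\tau(k)=m$ for some $m\in\nat$. As $w_x(k)=\infty$, condition (b) shows that $\ell(k)>0$. So $\tau$ affirms $k[m]$, whose level is at most $2\gamma$. By induction $x\in A_{k[m]}$, which contradicts $x\in A_k$.
\end{proof}

\begin{prop}\label{prop:strict}
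The tree $T_x$ is $\alpha$-strict, with infinite branch $w_x$.
\end{prop}

\begin{proof}
Let $\beta$ be any ordinal with $\alpha\leq2\beta+1$, let $\sigma\in\PD^\beta(T_x)$, and let $i<|\sigma|$. If $\sigma(i)=n\in\nat$, then $w_x(i)=n$. This follows from (b) if $\ell(i)=0$, and from Lemma~\ref{lem:key} applied to $i[n]$ otherwise. Thus $\sigma(i)\in\{w_x(i),\infty\}$, and every node of $\PD^\beta(T_x)$ has at most two children in that tree.

If moreover $\alpha\leq2\beta$, then Lemma~\ref{lem:key} also shows that $\sigma(i)=\infty$ implies $w_x(i)=\infty$. In this case $\PD^\beta(T_x)$ consists of the initial segments of $w_x$. As infinite branches survive all derivatives, $w_x$ is the only one.
\end{proof}

\subsection{The characterization}

It remains to turn the branch $w_x$ into the desired output. Let $s$ be a strategy for II in the Wadge game, that is, a map which answers each nonempty finite sequence with a number or a pass. For a labeled tree $\Upsilon$, let $s*\Upsilon$ consist of the root and those nodes of $\Upsilon$ whose label sequence $s$ answers with a number. Order these nodes by extension, and use the answers as their new labels.

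To view $s*\Upsilon$ as a tree of sequences, identify each node with the list of its nonempty initial segments in $s*\Upsilon$. A name of it is then computable from $s$ and a name of $\Upsilon$. A chain in $s*\Upsilon$ is a chain in $\Upsilon$, so induction on $\gamma$ gives
\begin{equation}\label{eq:mono}
\PD^\gamma(s*\Upsilon)\subseteq\PD^\gamma(\Upsilon).
\end{equation}

\begin{thm}\label{thm:factor}
For each $F:{\subseteq}\baire\to\baire$ of Baire class $\alpha$ there is a continuous map sending each $x\in\dom F$ to a name of an $\alpha$-strict tree whose infinite branch is labeled $F(x)$. If $F$ is of effective Baire class $\alpha$, the map is computable.
\end{thm}

\begin{proof}
Include the sets from \eqref{eq:Baire} in an $\alpha$-scheme, say $B_{n,m,k}=A_{t(n,m,k)}$. Let $s$ be the following strategy. Having played $n$ numbers and now seeing $\sigma$, it looks for the first pair $m,k<|\sigma|$ with $\sigma(t(n,m,k))=\infty$. It plays $m$ if there is one, and passes otherwise. For $x\in\dom F$, the answer of $s$ to $w_x$ is $F(x)$.

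Label each node of $T_x$ by its last entry, and send $x$ to $s*T_x$. This tree is computable from $x$ and the codes of the sets $B_{n,m,k}$, so the map is continuous, and computable in the effective case. By Proposition~\ref{prop:strict}, $s*T_x$ has exactly one infinite branch, which runs along $w_x$ and is labeled $F(x)$.

If $\alpha=2\beta$, then $\PD^\beta(s*T_x)$ is linear by \eqref{eq:mono}. Let $\alpha=2\beta+1$. Each level of $s*T_x$ is an antichain in $T_x$ that contains some $w_x\restr k$, so its other members do not extend $w_x\restr k$. By (K), only finitely many of them lie in $\PD^\beta(T_x)$. By \eqref{eq:mono}, $\PD^\beta(s*T_x)$ is finitely branching.
\end{proof}

\begin{thm}[Nobrega \& Pauly]\label{thm:main}
Let $\alpha<\omega_1$. Then $\Prune^\alpha$ is a transparent cylinder, and for every multi-valued map $f$ between represented spaces the following are equivalent:
\begin{enumerate}
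\item $f$ is of Baire class $\alpha$;
\item II has a winning strategy in the $(\Prune^\alpha,\id)$-Wadge game for $f$;
\item $f\leqtW\Prune^\alpha$.
\end{enumerate}
For computable $\alpha$, the equivalence also holds with effective Baire class $\alpha$, computable strategies and $\leqW$. In particular, $\Prune^\alpha$ is Weihrauch-complete for Baire class $\alpha$, in the continuous and the effective sense respectively.
\end{thm}

\begin{proof}
For (1)$\Rightarrow$(2), apply Theorem~\ref{thm:factor} to a realizer of $f$ to obtain $K$ as in \eqref{eq:win}. Any such $K$ gives a reduction, so (2)$\Rightarrow$(3). Under (3), $f$ has a realizer $p\mapsto H(p,G(K(p)))$, where $H$ and $K$ are continuous and $G=\Prune^\alpha\delta_\AT$. By Lemma~\ref{lem:upper} this realizer is $\bSigma{\alpha+1}$-measurable, which is (1). Each step is effective when $\alpha$ is computable.

The implication (3)$\Rightarrow$(2), for maps on $\baire$, is exactly the hypothesis of Lemma~\ref{lem:criterion}. So $\Prune^\alpha$ is a transparent cylinder. If $\alpha$ is not computable, this argument gives the continuous clause of transparency, and gives the assertions about computable maps relative to an oracle for $\alpha$. Proposition~\ref{prop:oracle} removes that oracle.
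\end{proof}

The winning strategies we obtained play only $\alpha$-strict trees. So the same class is characterized if II must produce a unique infinite branch and a derivative that is literally linear or finitely branching.

\subsection{Noncomputable ordinals}

The transparency construction in \cite{NP} takes a name of the ordinal as input, so it too works relative to an oracle for $\alpha$. We close by showing that none is needed. This supplement plays no role in the game characterization, in completeness, or for computable $\alpha$.

\begin{prop}\label{prop:oracle}
For every $\alpha<\omega_1$, the map $\Prune^\alpha$ is a cylinder and satisfies the computable clause of transparency.
\end{prop}

\begin{proof}
Given $q\in\baire$, replace the label $a$ of each node of length $n+1$ by $\langle q(n),a\rangle$. The value of $\Prune^\alpha$ on the new tree encodes both $q$ and the old value. So $\Prune^\alpha$ is a cylinder.

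Let $s$ be a computable strategy that computes a realizer $G$ of $g:{\subseteq}\baire\mto\baire$. From a name of $\Upsilon$ with $\Prune^\alpha(\Upsilon)=y\in\dom g$ we must compute a tree with value $G(y)$. Put
\[
C=s*\Upsilon,\qquad D=\PD^\beta(\Upsilon),\qquad E=\PD^\beta(C).
\]
Then $E\subseteq D$ by \eqref{eq:mono}. The infinite branches of $C$ correspond to those of $\Upsilon$, and all are labeled $G(y)$. If $\alpha=2\beta$, then every node of $D$, and hence of $E$, is on an infinite branch. So $\Prune^\alpha(C)=G(y)$.

Let $\alpha=2\beta+1$. The \emph{height} of a node is the supremum, in $\nat\cup\{\infty\}$, of the numbers of steps by which it can be extended. We claim:
\begin{itemize}
\item[$(\dagger)$] Each level of $E$ has finitely many labels and heights, and nodes of infinite height in $E$ are on infinite branches.
\end{itemize}
Indeed, the label sequences in $\Upsilon$ of the nodes on one level of $E$ form an antichain in $L(D)$ containing an initial segment of $y$. By (K) this antichain is finite. So these nodes have finitely many labels, and bounded length in $D$. As $D$ is bisimilar to a finitely branching tree, those not on an infinite branch have bounded height in $D$, and so in $E$.

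A \emph{bunch} is a finite set of nodes on one level, with a distinguished member. It has the level and label of that member, and its height is the least height of its members. Let $C^+$ be the tree of sequences of bunches $\Phi_0,\dots,\Phi_n$ of $C$, with $\Phi_i$ on level $i$, in which each member of $\Phi_i$ has a child in $\Phi_{i+1}$. Label such a node as $\Phi_n$. The tree $C^+$ is computable from $C$, and the height of a node is that of its last bunch. Hence the operation ${}^+$ commutes with $\PD$. It also commutes with intersections, so $\PD^\beta(C^+)=E^+$.

The \emph{type} of a bunch of $E$, or of a node of $E^+$ ending in it, is the triple of its level, label and height. Consider a node of level $n$ and height $h$. The types of its children are exactly the types of the bunches of level $n+1$ whose height $h'$ satisfies $h'+1\leq h$. To realize such a type, enlarge a bunch of that type by one child of height at least $h'$ of each member of the node's last bunch. For $h'=\infty$ such children exist by $(\dagger)$.

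So the types of the children depend only on the type of the parent. Therefore $E^+$ is bisimilar to the tree of its sequences of types, which is finitely branching by $(\dagger)$. Along an infinite branch of $E^+$, every distinguished node has infinite height and so lies on an infinite branch of $E$. Such a branch of $E^+$ is thus labeled $G(y)$, and singleton bunches provide one. Hence $\Prune^\alpha(C^+)=G(y)$.
\end{proof}

\end{document}
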